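# A short proof of the volume bound for critical long-range percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bäumler proved that in self-similar long-range percolation on $\mathbb Z^d$, the volume of the graph ball of radius $n$, divided by $n^{d/\theta}$, has a uniform exponential tail. Here $\theta$ is the distance exponent. We give a short, self-contained proof. Its only input is that the expected diameter of a box of side $k$ is at least of order $k^\theta$, which holds by the construction of $\theta$.

## 1. Introduction

Fix $d\ge1$ and $\beta>0$. Let $G$ be the random graph on $\mathbb Z^d$ in which each pair $\{x,y\}$ is an edge, independently, with probability $1-e^{-\beta J(x-y)}$, where
$$
J(x-y)=\int_{x+[0,1)^d}\int_{y+[0,1)^d}\frac{d\xi\,d\zeta}{|\xi-\zeta|_2^{2d}} .
$$
Let $D$ be the graph distance and let $B_n=\{x: D(0,x)\le n\}$. For a box $V$, let $D_V$ be the distance in the subgraph induced on $V$. Put
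$$
Y(V)=1+\max_{x,y\in V}D_V(x,y),\qquad Y_k=Y(\{0,\dots,k-1\}^d).
$$

### Previous results

Trapman [8] and Biskup [4] studied the growth of $B_n$ for kernels decaying more slowly than $|x|^{-2d}$. In the present critical case, Ding and Sly [6] for $d=1$, and Bäumler [2, Theorem 1.1] for all $d$, proved that there is a *distance exponent* $\theta=\theta(\beta,d)\in(0,1)$. This means that $D(0,x)$ is of order $|x|^\theta$ and $Y_k$ is of order $k^\theta$, both in probability and in expectation.

The exponent is constructed in [2, Lemma 2.3] as
$$
\theta=\inf_{k\ge2}\frac{\log\Lambda(k)}{\log k},\qquad \Lambda(k)=1+\max_{x,y\in\{0,\dots,k-1\}^d}\mathbb E\,D_{\{0,\dots,k-1\}^d}(x,y).
$$
In particular, $\mathbb EY_k\ge\Lambda(k)\ge k^\theta$ holds by definition.

The main theorem of Bäumler [1, Theorem 1.1] states that for some $C$ and all large $n$ and $K$,
$$
\mathbb P\big(|B_n|\ge CKn^{d/\theta}\big)\le 1.5^{-K}.
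$$
To our knowledge, the proof in [1] is the only one in the literature. It imports five lemmas from [2] and [3]:

- three conditional estimates, on distances between endpoints of long edges and on indirect crossings of annuli, which are used to define good blocks;
- a bound on the number and the degrees of connected subsets of $G$;
- a bound showing that all large connected sets containing the origin in the renormalised graph contain good blocks.

It then combines these with an estimate on the boundaries of connected sets.

### What is new

We give a new proof, of the following statement.

**Theorem 1.** *Let $d\ge1$ and $\beta>0$. Let $\theta>0$ be any number such that*
$$
\inf_{k\ge1}k^{-\theta}\,\mathbb EY_k>0. \tag{1}
$$
*Then there is $C<\infty$ such that, for all integers $n,K\ge1$,*
$$
\mathbb P\big(|B_n|\ge CKn^{d/\theta}\big)\le e^{-K}.
$$

Taking $\theta=\theta(\beta,d)$ gives [1, Theorem 1.1] in full. The proof uses none of the lemmas listed above, no correlation inequality, and not even the two-sided distance estimates of [2]. It has three steps.

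1. **Delete all edges of length at least $s$, where $s\ge n^{1/\theta}$.** The ball then has volume $O(s^d)$. The key point is that fast crossings by short edges are rare. Otherwise, disjoint ranges of edge lengths would give arbitrarily many independent chances of one and the same shortcut.
2. **Increase $s$ by a bounded factor**, so that the truncated ball has mean volume at most $\varepsilon s^d$. A sum over scales shows that this is possible.
3. **Restore the long edges.** They now generate a subcritical branching process.

Step 1 argues by contradiction, so it gives no explicit value of $C$.

Several ingredients are not new. Lifting a path from a renormalised graph goes back to [5, 6, 2]. The Peierls count and the branching exploration are classical. A variable cutoff on edge lengths is used, for another problem, by Hutchcroft [7]. The reflection and the separation of the largest summand in Section 6 adapt devices from [6, 2].

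## 2. Notation

For $x\in\mathbb Z^d$, $|x|$ is the sup norm. The *length* of a pair $\{x,y\}$ is $|x-y|$, and two points are *adjacent* if $|x-y|=1$. A *scale* is an element of $\{2,4,8,\dots\}$. The *blocks* of side $k$ are $V_u^k=ku+\{0,\dots,k-1\}^d$, for $u\in\mathbb Z^d$. Constants may depend on $d,\beta,\theta$, but never on $n$ or $s$.

We use three immediate properties of $J$.

**Symmetry.** The law of $G$ is invariant under translations, coordinate permutations and sign changes. Adjacent points are always joined, because the integral diverges.

**Tail.** Since $J(y)\le(|y|-1)^{-2d}$, there is $b<\infty$ such that
$$
\sum_{|y|\ge s}\beta J(y)\le b\,s^{-d}\qquad(s\ge2). \tag{2}
$$
In particular, $B_n$ is almost surely finite.

**Self-similarity.** Let $G^k$ be the graph on $\mathbb Z^d$ in which distinct $u,v$ are joined if $G$ has an edge between $V_u^k$ and $V_v^k$. A change of variables gives $\sum_{x\in V_u^k,\,y\in V_v^k}J(x-y)=J(u-v)$. Hence $G^k$ has the same law as $G$.

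The hypothesis (1) enters only through the next lemma.

**Lemma 2.** *There is $c>0$ such that, for infinitely many scales $R$, there is a number $a=a(R)>0$ with the following properties, where $Q=[-3R,3R]^d\cap\mathbb Z^d$:*

*(i) $\mathbb EY_k\le a\,(k/R)^\theta$ for all scales $k\le R$;*

*(ii) $\mathbb P(D_Q(0,x)\ge ca)\ge c$ whenever $R\le|x|\le2R$.*

For $\theta=\theta(\beta,d)$, this is immediate from the distance estimates of [2] quoted above, with $a$ a constant multiple of $R^\theta$. A reader who accepts those estimates can skip Section 6, where we prove the lemma from (1) alone.

## 3. The truncated ball

For scales $s<r$, an *$(s,r)$-crossing* is a path with at most $s^\theta$ edges, each of length less than $s$, whose last vertex is the first one at sup-distance at least $r$ from its starting point. A crossing stays within sup-distance less than $2r$ of its starting point. Let $q(s,r)$ be the probability that $G$ contains an $(s,r)$-crossing starting in $V_0^r$.

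**Lemma 3.** *For every $\eta>0$ there is a scale $M$ such that $q(s,Ms)\le\eta$ for all scales $s$.*

*Proof.* Suppose this fails for some $\eta$. With $c$ as in Lemma 2, fix a scale $A$ with $4A^{-\theta}\le c^2/2$. Put $M_1=A$. Given $M_i$, choose a scale $s_i$ with $q(s_i,M_is_i)>\eta$, and put $M_{i+1}=M_is_i$.

*Fixing the endpoints.* Tile $\mathbb Z^d$ by blocks of side $M_{i+1}/A$. An $(s_i,M_{i+1})$-crossing from $V_0^{M_{i+1}}$ starts in one of $A^d$ such blocks. If that block has index $u$, the crossing ends in a block of index $u+v$ with $A\le|v|\le2A$. By a union bound and translation invariance, there is such a $v$ for which the property

$$
\text{there is an $(s_i,M_{i+1})$-crossing from }V_0^{M_{i+1}/A}\text{ to }V_v^{M_{i+1}/A} \tag{3}
$$

has probability at least $\eta'=\eta A^{-d}(4A+1)^{-d}$.

One vector $v$ works for infinitely many $i$. Fix this $v$ and a finite set $I$ of such indices with $(1-\eta')^{|I|}<c/2$. Take $R$ and $a$ from Lemma 2 with $R>M_{i+1}$ for all $i\in I$. Put $x=(R/A)v$, so that $x\in V_v^{R/A}$ and $R\le|x|\le2R$.

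*Independent trials.* For $i\in I$ put $k_i=R/M_{i+1}$, and let $E_i$ be the event that $G^{k_i}$ has property (3). By self-similarity, $\mathbb P(E_i)\ge\eta'$.

Edges of length $1$ are always present, so $E_i$ depends only on pairs of $G^{k_i}$ with lengths in $[2,s_i-1]$. It therefore depends only on pairs of $G$ with lengths in
$$
(k_i,\;k_is_i)=(R/M_{i+1},\;R/M_i).
$$
These intervals are disjoint, so the events $E_i$ are independent. Thus $E=\bigcup_{i\in I}E_i$ satisfies $\mathbb P(E^c)<c/2$.

*One success gives a shortcut.* On $E$, select the smallest $i\in I$ for which $E_i$ occurs. Then select the first crossing $\pi$ in $G^{k_i}$ that witnesses $E_i$, in some fixed order. Put $T=\sum_{u\in\pi}Y(V_u^{k_i})$ on $E$, and $T=0$ on $E^c$.

The event that a given pair $(i,\pi)$ is selected depends only on pairs of length greater than $k_i$. The variables $Y(V_u^{k_i})$ depend only on pairs of length less than $k_i$. Also, $\pi$ has at most $2s_i^\theta$ vertices. By Lemma 2(i), the conditional mean of $T$ given this selection is therefore at most
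$$
2s_i^\theta\,\mathbb EY_{k_i}\le 2a\,(s_ik_i/R)^\theta=2aM_i^{-\theta}\le2aA^{-\theta}.
$$

Consecutive blocks along $\pi$ are joined by edges of $G$. The first block lies in $V_0^{R/A}$, the last lies in $V_v^{R/A}$, and all these blocks lie in $Q$. So on $E$,
$$
D_Q(0,x)\le S:=Y(V_0^{R/A})+T+Y(V_v^{R/A}).
$$
By Lemma 2(i) again, $\mathbb ES\le4aA^{-\theta}\le ac^2/2$. Markov's inequality now gives
$$
\mathbb P(D_Q(0,x)\ge ca)\le\mathbb P(E^c)+\mathbb P(S\ge ca)<c,
$$
which contradicts Lemma 2(ii). ∎

Fix $n\ge1$. Given a scale $s$, call an edge *short* if its length is less than $s$, and *long* otherwise. Let $B_{n,s}$ be the set of points that can be reached from $0$ using at most $n$ edges, all short. Put
$$
X_s=|B_{n,s}|/s^d.
$$

**Lemma 4.** *There are $t_0>0$ and $C_0<\infty$ such that $\mathbb Ee^{t_0X_s}\le C_0$ for all $n$ and all scales $s\ge n^{1/\theta}$.*

*Proof.* Define $\eta$ by $9^d\eta^{1/5^d}=e^{-1}$. Take $M$ from Lemma 3 and put $r=Ms$. Call $u\in\mathbb Z^d$ *bad* if an $(s,r)$-crossing starts in $V_u^r$. This event has probability at most $\eta$, and it depends only on pairs inside $\bigcup_{|w-u|\le2}V_w^r$. Let $\mathcal C$ be the component of $0$ in the set of bad points under adjacency, with $\mathcal C=\emptyset$ if $0$ is not bad.

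Let $y\in B_{n,s}$, and take a path from $0$ to $y$ with at most $n\le s^\theta$ edges, all short. If a vertex $z$ of this path has $|z-y|\ge r$, then the rest of the path begins with a crossing, so the block of $z$ has a bad index. Consecutive vertices lie in blocks with equal or adjacent indices.

Follow the path until it first comes within sup-distance less than $r$ of $y$. Either $|y|<r$, or the preceding vertex lies in a block indexed by $\mathcal C$ and is within $2r$ of $y$. In both cases, the index of the block of $y$ is within distance $2$ of $\mathcal C\cup\{0\}$. Hence
$$
X_s\le(5M)^d(|\mathcal C|+1).
$$

A connected set of $j$ points containing $0$ is the range of a walk from $0$ with $2(j-1)$ steps, so there are at most $9^{dj}$ such sets. Each contains at least $j/5^d$ points that are congruent modulo $5$, and these points are bad independently. Therefore
$$
\mathbb P(|\mathcal C|\ge j)\le9^{dj}\eta^{j/5^d}=e^{-j},
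$$
and the lemma follows. ∎

## 4. Choosing the cutoff

**Lemma 5.** *For every $\varepsilon>0$ there is $C_1<\infty$ such that, for every $n$, some scale $s\in[n^{1/\theta},C_1n^{1/\theta}]$ satisfies $\mathbb EX_s\le\varepsilon$.*

*Proof.* Condition on the short edges. By (2), with probability at least $e^{-bX_s}$ no long edge touches $B_{n,s}$, and in that case $B_n=B_{n,s}$. With $f(z)=ze^{-z}$, this gives
$$
\mathbb E\big[f(X_s)e^{-bX_s}\big]\le\mathbb E f\big(|B_n|/s^d\big).
$$
Since $f(z)\le\min(z,1/z)$, the sum of $f(|B_n|/s^d)$ over all scales $s$ is bounded by two geometric series, each with sum at most $2$. Hence
$$
\sum_{\text{scales }s}\mathbb E\big[X_se^{-(b+1)X_s}\big]\le4. \tag{4}
$$

Suppose that $s\ge n^{1/\theta}$ and $\mathbb EX_s>\varepsilon$. Jensen's inequality, under the law size-biased by $X_s$, gives
$$
\mathbb E\big[X_se^{-(b+1)X_s}\big]\ge\mathbb EX_s\cdot\exp\Big(-(b+1)\frac{\mathbb EX_s^2}{\mathbb EX_s}\Big)\ge\delta.
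$$
Here $\delta=\delta(\varepsilon)>0$ does not depend on $n$ or $s$, because Lemma 4 bounds $\mathbb EX_s^2$. By (4), there are at most $4/\delta$ such scales. So $C_1=2^{1+4/\delta}$ works. ∎

## 5. Proof of Theorem 1

Take $s$ from Lemma 5 with $\varepsilon=1/(2+2b)$. Let $U$ be the number of long edges touching $B_{n,s}$, and put $W=X_s+U$.

Given the short edges, $U$ is a sum of independent Bernoulli variables, with total mean at most $bX_s$ by (2). Thus, for $t>0$,
$$
\mathbb EW\le\tfrac12,\qquad \mathbb Ee^{tW}\le\mathbb E\exp\big((t+b(e^t-1))X_s\big).
$$
By Lemma 4, $W$ has an exponential moment that is bounded uniformly in $n$. Since $e^{tW}\le1+tW+t^2W^2e^{tW}$, there is $t>0$, independent of $n$, with $\mathbb Ee^{tW}\le e^{3t/4}$. For independent copies $W_1,W_2,\dots$ of $W$, Markov's inequality gives
$$
\mathbb P(W_1+\dots+W_j\ge j)\le e^{-tj/4}. \tag{5}
$$

Now let $G_1,G_2,\dots$ be independent copies of $G$. Write $X^{(i)},U_i,W_i$ for the values of $X_s,U,W$ in $G_i$. We generate the ball by breadth-first search from $0$ to depth $n$, colouring vertices as they are discovered. The origin has colour $1$ and is the *root* $x_1$ of that colour.

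To process a vertex $x$ of colour $i$, we read the pairs $\{x,y\}$, for all undiscovered $y$, in the translated graph $x_i+G_i$.

- A vertex discovered through a short edge receives colour $i$.
- Each vertex discovered through a long edge receives the smallest unused colour $i'$ and becomes its root $x_{i'}$.

No pair is read twice, and each $G_i$ is used with a single translation. So every step reads fresh independent variables with the correct probabilities. The discovered set therefore has the law of $B_n$.

Every vertex of colour $i$ is joined to $x_i$ in $x_i+G_i$ by a path of at most $n$ edges, all short. Hence colour $i$ has at most $s^dX^{(i)}$ vertices and creates at most $U_i$ new colours.

Suppose that at least $js^d$ vertices are discovered. If at most $j$ colours are used, then $X^{(1)}+\dots+X^{(j)}\ge j$. Otherwise, each of the colours $2,\dots,j+1$ was created by a smaller colour, so $U_1+\dots+U_j\ge j$. In both cases $W_1+\dots+W_j\ge j$. By (5),
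$$
\mathbb P(|B_n|\ge js^d)\le e^{-tj/4}\qquad(j\ge1).
$$
Take $j=\lceil4/t\rceil K$ and recall that $s\le C_1n^{1/\theta}$. The theorem follows with $C=\lceil4/t\rceil C_1^d$. ∎

## 6. Proof of Lemma 2 from (1)

Since $Y_k\le k$, (1) forces $\theta\le1$. Put $p=2d/\theta\ge2$, and let $\|\cdot\|_p$ be the $L^p$ norm. By (1), the function $h(k)=k^{-\theta}\|Y_k\|_p$ is bounded away from $0$. So there are a constant $H$ and infinitely many scales $N$ such that
$$
\|Y_k\|_p\le H(k/N)^\theta\|Y_N\|_p\qquad\text{for all scales }k\le N. \tag{6}
$$
Indeed, if $h$ is bounded along the scales, then every $N$ works. Otherwise, take the scales at which $h$ reaches a new maximum.

Fix a scale $L$ with $HL^{-\theta/2}\le1/4$. For $N\ge32L$ satisfying (6), put
$$
R=N/(16L),\qquad a=\|Y_N\|_p.
$$
Part (i) follows from (6), because $H(16L)^{-\theta}\le1$.

For (ii), split $V_0^N$ into $L^d$ blocks of side $16R$. Let $Z_1,\dots,Z_{L^d}$ be the values of $Y$ on these blocks, and let $Z=\max_iZ_i$. The $Z_i$ are independent and identically distributed. By (6),
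$$
\|Z_1\|_p\le\|Z\|_p\le L^{d/p}\cdot HL^{-\theta}a\le a/4. \tag{7}
$$
Any two blocks are joined by a self-avoiding chain of adjacent blocks. Also $Z_i\le\sqrt{Z_iZ}$ for each $i$. Therefore
$$
Y_N\le\sum_iZ_i\le Z+\sum_{i<j}\sqrt{Z_iZ_j}. \tag{8}
$$

Suppose that $\mathbb P(D_Q(0,x)\ge ca)<c$ for some $c>0$ and some $x$ with $R\le|x|\le2R$. Consider the grid
$$
\Gamma=\{g\in2|x|\,\mathbb Z^d:\ g+Q\subset V_0^N\}.
$$
It has at most $m=(8L)^d$ points, it meets each of the $L^d$ blocks, and it is connected under the steps $\pm2|x|e_l$, $1\le l\le d$.

Let $g$ and $g'=g+2|x|e_l$ be neighbours in $\Gamma$. By permuting the coordinates of $x$ and changing signs, we obtain a vector $x'$ with $x'_l=|x|$. Put $z=g+x'$. Then $z-g=x'$, and $z-g'$ is $x'$ with the sign of its $l$-th coordinate reversed. By symmetry, except with probability at most $2c$, both $g$ and $g'$ are within graph distance $ca$ of $z$ inside $V_0^N$.

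Apply this along a spanning tree of $\Gamma$. Outside an event $F$ with $\mathbb P(F)\le2mc$, any two points of $\Gamma$ are within graph distance $2mca$ inside $V_0^N$, and so $Y_N\le2Z+2mca$. Using (8) on $F$, we obtain
$$
Y_N\le2Z+2mca+\mathbf 1_F\sum_{i<j}\sqrt{Z_iZ_j}.
$$
By independence, $\|\sqrt{Z_iZ_j}\|_{2p}=\|Z_1\|_p\le a$ for $i\ne j$. Taking $L^p$ norms, and using (7) and the Cauchy–Schwarz inequality, gives
$$
a\le\frac a2+2mca+L^{2d}(2mc)^{1/(2p)}a.
$$
This is false once $c$ is small enough in terms of $L$, $d$ and $p$, none of which depends on $N$. For such a $c$, part (ii) holds. ∎
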